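# Wave packets at conical intersections: the sharp error and a complete asymptotic expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermanian Kammerer, Gamble and Hari described the passage of a semiclassical wave packet through a conical intersection with an error $O(\varepsilon^{1/14-})$. We prove that the error is $O(\sqrt\varepsilon\,|\ln\varepsilon|^3)$. We compute its leading term, which shows that this rate is sharp. We then expand the solution to every order. The packet that changes level obeys a Landau–Zener formula to all orders, and its expansion contains no logarithms. We also obtain approximations of arbitrary order for trajectories that miss the crossing, uniformly in the size of the gap.

## 1. Introduction

### 1.1 Known results

Consider
$$i\varepsilon\partial_t\psi=-\tfrac{\varepsilon^2}{2}\Delta\psi+V(x)\psi,\qquad \psi(t)\in L^2(\mathbb R^d,\mathbb C^2),\tag{1}$$
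with the norms $\|\psi\|_{\Sigma^k_\varepsilon}=\sum_{|\beta|+|\gamma|\le k}\|x^\beta(\varepsilon\partial)^\gamma\psi\|_{L^2}$.

Hagedorn [H] described, at leading order, how Gaussian-type packets pass through a conical crossing of the eigenvalues of $V$. Fermanian Kammerer, Gamble and Hari [FGH] treated all Schwartz profiles. Their main theorem has error $O(\varepsilon^{1/14-\varsigma}|\ln\varepsilon|)$ in $\Sigma^k_\varepsilon$, for small $\varsigma>0$. This is the best rate I know of.

For a trajectory with minimal gap $\alpha>0$, [FGH] gives an adiabatic approximation with error $O((1+|\ln\alpha|)(\varepsilon^{3/2}\alpha^{-4}+\varepsilon^{1/2}\alpha^{-1}))$. It requires $\alpha\gg\varepsilon^{3/8}$. Curely [C] extended the leading-order transition formula to $\alpha\le C\varepsilon^{1/2-\beta}$ with $\beta<1/42$. She uses the matching time $\varepsilon^{5/14}$, which is the source of the exponent $1/14$ in [FGH], and she leaves higher-order adiabatic expansions for future work.

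Higher-order approximations are known for smooth codimension-one crossings [FLR]. For conical crossings, Colin de Verdière [CdV] constructed a microlocal normal form to all orders and used it to describe microlocal solutions; see also [CLP]. Proposition 8 below is a wave-packet counterpart of the Landau–Zener formula for that normal form. We do not use the normal form, and to my knowledge the theorems below have not been derived from it.

### 1.2 Setting

**(H1)** $V$ is a smooth Hermitian $2\times2$ matrix whose derivatives of order $\ge2$ are bounded.

Write $V=v+A$ with $v$ scalar and $\operatorname{tr}A=0$. The levels are $\lambda_{\rm lo}=v-|A|$ and $\lambda_{\rm up}=v+|A|$, where $|A|$ is the operator norm. The crossing set is $\Upsilon=\{A=0\}$. This setting includes the real codimension-two crossings of [FGH] and complex codimension-three crossings. No gap condition at infinity is needed.

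Fix $q^\flat\in\Upsilon$ and $p^\flat$ with $p^\flat\cdot\nabla A(q^\flat)\ne0$. In a suitable orthonormal basis $(e_+,e_-)$, with $\sigma_3=\operatorname{diag}(1,-1)$ and $r>0$,
$$p^\flat\cdot\nabla A(q^\flat)=r\sigma_3,\qquad y\cdot\nabla A(q^\flat)=\begin{pmatrix}\xi(y)&\overline{\zeta(y)}\\ \zeta(y)&-\xi(y)\end{pmatrix}.$$
Define two functions of $y$:
$$g=\frac{|\zeta|^2}{2r},\qquad b=-e^{i\pi/4}\sqrt{\frac\pi r}\;\zeta\;\frac{(2r)^{ig}\,e^{-\pi g/2}}{\Gamma(1+ig)}\;e^{i\xi^2/r}.$$

For $\nu=\pm$ put $\mu_\nu(t,x)=v(x)+\nu\operatorname{sgn}(t)|A(x)|$. Let $q_\nu$ solve $\ddot q=-\nabla\mu_\nu(t,q)$ with data $(q^\flat,p^\flat)$ at $t=0$. Thus $q_+$ arrives on the lower level and leaves on the upper one, while $q_-$ leaves on the lower level. Both curves are smooth (Lemma 4). Fix $t_0<0<t_1$.

**(H2)** The curves $q_+|_{[t_0,t_1]}$ and $q_-|_{[0,t_1]}$ meet $\Upsilon$ only at $t=0$.

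Then $A(q_\nu(t))=t\rho_\nu(t)\hat A_\nu(t)$, where $\rho_\nu>0$ and $\hat A_\nu$ are smooth, $\hat A_\nu^2=1$, $\rho_\nu(0)=r$ and $\hat A_\nu(0)=\sigma_3$. Define the parallel eigenvector $Y_\nu$ by
$$\hat A_\nu Y_\nu=\nu Y_\nu,\qquad \langle Y_\nu,\dot Y_\nu\rangle=0,\qquad Y_\nu(0)=e_\nu.$$

Let $q$ be a trajectory of a scalar potential, and let $\mu(t)$ be the value of the potential along it. The *frame* of $q$ is
$$(T(t)U)(x)=\varepsilon^{-d/4}e^{i(S+\dot q\cdot(x-q))/\varepsilon}\,U\Big(\frac{x-q}{\sqrt\varepsilon}\Big),\qquad \dot S=\tfrac12|\dot q|^2-\mu .$$
Let $T_\nu$ be the frame of $q_\nu$, with $S_\nu(0)=0$.

The profile equation is
$$i\dot u=Q_\nu(t)u,\qquad Q_\nu=-\tfrac12\Delta+\tfrac12\,y\cdot\nabla^2\mu_\nu(t,q_\nu(t))\,y.\tag{2}$$
On either side of $t=0$, let $\mathcal U_\nu(t)f$ be its solution with $|t|^{i\nu g}u(t)\to f$ as $t\to0$ (Lemma 5).

Up to a constant phase, the data of [FGH] are
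$$\psi(t_0)=T_+(t_0)\big(Y_+(t_0)\varphi\big),\qquad\varphi\in\mathcal S(\mathbb R^d).\tag{3}$$
Put $f=\mathcal U_+(t_0)^{-1}\varphi$ and
$$\psi_{\rm app}(t)=\begin{cases}T_+Y_+\,\mathcal U_+f,&t<0,\\ T_+Y_+\,\mathcal U_+(e^{-\pi g}f)+T_-Y_-\,\mathcal U_-(\varepsilon^{-ig}bf),&t>0.\end{cases}$$
This is the approximation derived in §5.2 of the arXiv version of [FGH], except that $b$ differs from the coefficient printed there by a constant unimodular factor. We compute $b$ independently in Lemma 9.

### 1.3 New results

Throughout, $k\in\mathbb N$ and $0<\tau<\min(|t_0|,t_1)$ are arbitrary, and $0<\varepsilon\le1/4$.

Let $J(t)$ be the matrix solution of $\ddot J=-\nabla^2\lambda_{\rm lo}(q_-(t))J$ with $J(0)=0$ and $\dot J(0)=I$. Define the cubic form
$$c_t(y)=\frac16\int_0^t d^3\lambda_{\rm lo}(q_-(t'))\big[J(t')\nabla g(y)\big]^3\,dt'.$$

**Theorem 1 (sharp error).** *Assume (H1), (H2) and (3). Then $\psi-\psi_{\rm app}=O(\sqrt\varepsilon)$ in $\Sigma^k_\varepsilon$, uniformly on $[t_0,-\tau]$. Uniformly on $[\tau,t_1]$, in $\Sigma^k_\varepsilon$,*
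$$\psi-\psi_{\rm app}=-i\sqrt\varepsilon\,|\ln\varepsilon|^3\;T_-Y_-\,\mathcal U_-\big(\varepsilon^{-ig}c_t\,b f\big)+O\big(\sqrt\varepsilon\,|\ln\varepsilon|^2\big).$$
*In particular the error is $O(\sqrt\varepsilon|\ln\varepsilon|^3)$, and*
$$\lim_{\varepsilon\to0}\frac{\|\psi(t)-\psi_{\rm app}(t)\|_{L^2}}{\sqrt\varepsilon\,|\ln\varepsilon|^3}=\|c_t\,bf\|_{L^2}.$$
*The limit is positive if $\varphi\neq0$ and $c_t\not\equiv0$. As $t\to0^+$, $c_t=\frac{t^2}{2r}\,\xi(\nabla g)\,g(\nabla g)+O(t^3)$.*

In the real case, write $\xi=a_1\cdot y$ and $\zeta=a_2\cdot y$. The leading term of $c_t$ is then $\frac{(a_1\cdot a_2)|a_2|^4}{4r^5}t^2\zeta^3$. So whenever $a_1\cdot a_2\ne0$, the rate is attained for every nonzero profile and every small $t>0$. An example is $V=\begin{pmatrix}x_1+x_2&x_2\\x_2&-x_1-x_2\end{pmatrix}$ with $q^\flat=0$ and $p^\flat=(1,0)$.

The data (3) have a component of size $O(\sqrt\varepsilon)$ on the upper level. To follow it we assume:

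**(H3)** The upper-level trajectory $q_*$ with the same data as $q_+$ at time $t_0$ avoids $\Upsilon$ on $[t_0,t_1]$.

Let $T_*$ be its frame, with $T_*(t_0)=T_+(t_0)$.

**Theorem 2 (complete expansion).** *Assume (H1)–(H3), and let $\psi(t_0)=T_+(t_0)\Phi$ with $\Phi\in\mathcal S(\mathbb R^d,\mathbb C^2)$. There are Schwartz functions $F_j^+(t)$, $F^-_{jl}(t)$, $F^*_j(t)$, linear in $\Phi$ and independent of $\varepsilon$, such that for every $N$, uniformly on $[\tau,t_1]$,*
$$\Big\|\psi-\sum_{j<N}\varepsilon^{j/2}\Big(T_+F_j^++T_-\,\mathcal U_-\,\varepsilon^{-ig}\sum_{l\le3j}(\ln\varepsilon)^lF^-_{jl}+T_*F_j^*\Big)\Big\|_{\Sigma^k_\varepsilon}\le C\big(\sqrt\varepsilon\,|\ln\varepsilon|^3\big)^N\|\Phi\|_m .$$
*Here $\|\cdot\|_m$ is the norm of $\Sigma^m_1$, and $m$ depends on $N$ and $k$.*

Without (H3), Proposition 10 gives approximations of every order for data that differ from (3) by $O(\sqrt\varepsilon)$. They hold at all times, including the crossing time.

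**Theorem 3 (all gaps).** *Assume (H1)–(H3). Assume also that $\operatorname{dist}(x,\Upsilon)\le C|A(x)|$ near $q^\flat$, as is the case at a conical crossing. Let $\tilde q$ be a lower-level trajectory, possibly depending on $\varepsilon$, whose data at $t=0$ lie in a small fixed neighbourhood of $(q^\flat,p^\flat)$. Let $\tilde T$ be its frame, $\alpha=\min_{[t_0,t_1]}|A(\tilde q)|$, and $\psi(t_0)=\tilde T(t_0)\Phi$. The following hold in $\Sigma^k_\varepsilon$, uniformly in $\tilde q$.*

*(a) Let $\delta>0$ and $\alpha\ge\varepsilon^{1/2-\delta}$. Let $\tilde T_*$ be the frame of the upper-level trajectory with the same data at $t_0$. There are profiles $\tilde F_j,\tilde F_j^*$, determined by $\tilde q$ and $\Phi$, such that for every $N$ and some $m$, on $[t_0,t_1]$,*
$$\psi=\sum_{j<N}\varepsilon^{j/2}\big(\tilde T\tilde F_j+\tilde T_*\tilde F^*_j\big)+O\big((\sqrt\varepsilon/\alpha)^N|\ln\varepsilon|^m\big).$$

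*(b) Given $N$, $k$ and $\varsigma>0$, there is $\delta>0$ with the following property. If $\alpha\le\varepsilon^{1/2-\delta}$, then $\psi(t_0)$ can be re-centred on an exactly crossing trajectory at distance $O(\alpha|\ln\alpha|)$. The expansion of Theorem 2 for that trajectory then holds with error $O(\varepsilon^{N/2-\varsigma})$.*

Choosing first $\delta$ in (b) and then $N$ in (a) gives any prescribed power of $\varepsilon$, uniformly in $\alpha$. This includes the gaps between $\varepsilon^{10/21}$ and $\varepsilon^{3/8}$, which neither [FGH] nor [C] covers.

**Method.** As in [H] and [FGH], we match adiabatic ("outer") solutions to a Landau–Zener ("inner") problem. The Riccati equation in §3 is a form of superadiabatic decoupling [T]. The new step is a Frobenius normal form for the outer equation in the variables $t$ and $\sqrt\varepsilon/t$. It collects all logarithms in one exponential and makes matching possible at every order.

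## 2. Preliminaries

Put $h=\sqrt\varepsilon$, $D=-i\nabla_y$ and $\mathcal P=i\partial_t+\frac{h^2}2\Delta-h^{-2}V$. Direct differentiation gives, for every frame,
$$\mathcal P\,T=T\mathcal L,\qquad \mathcal L=i\partial_t+\tfrac12\Delta-h^{-2}\big(V(q+hy)-\mu+h\,\ddot q\cdot y\big).\tag{4}$$
Let $\|U\|_{k,\Lambda}=\sum_{|\beta|+|\gamma|\le k}\Lambda^{-|\gamma|}\|y^\beta\partial^\gamma U\|_{L^2}$. Conjugation by $T$ turns $x$ into $q+hy$ and $\varepsilon\nabla_x$ into $i\dot q+h\nabla_y$. Hence
$$\|TU\|_{\Sigma^k_\varepsilon}\le C\sum_{m\le k}h^m\|U\|_m,\qquad \|TU\|_{\Sigma^k_\varepsilon}\le C\|U\|_{k,\Lambda}\quad(1\le\Lambda\le h^{-1}).\tag{5}$$
By (H1), for $|\beta|+|\gamma|\le k$ the commutator $[\mathcal P,x^\beta(\varepsilon\partial)^\gamma]$ is bounded from $\Sigma^k_\varepsilon$ to $L^2$, uniformly in $\varepsilon$. The energy estimate and Gronwall's lemma give, on bounded intervals,
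$$\|\psi(t)\|_{\Sigma^k_\varepsilon}\le C\|\psi(t')\|_{\Sigma^k_\varepsilon}+C\int_{t'}^t\|\mathcal P\psi\|_{\Sigma^k_\varepsilon}.\tag{6}$$

**Lemma 4.** *The curves $q_\nu$ exist, are unique, and are smooth across $t=0$.*

*Proof.* Write $A(q^\flat+tz)=t\tilde A(t,z)$, with $\tilde A$ smooth and $\tilde A(0,p^\flat)=r\sigma_3$. For $q=q^\flat+tz(t)$ the equation reads $\ddot q=F(t,z)$, where
$$F=-\nabla v-\tfrac\nu2\operatorname{tr}\big(\nabla A\;\tilde A/|\tilde A|\big)$$
is smooth near $(0,p^\flat)$. Equivalently,
$$z(t)=p^\flat+t\int_0^1(1-\theta)F(\theta t,z(\theta t))\,d\theta.$$
This is a contraction for small $|t|$. Finally, $z\in C^j$ implies $q\in C^{j+2}$, hence $z\in C^{j+1}$. ∎

Let $\mathcal W$ be the algebra of differential operators in $y$ with polynomial coefficients. *Order* means degree in $\partial_y$, and *degree* means total degree in $(y,\partial_y)$. The map $\operatorname{ad}_g=[g,\cdot\,]$ lowers the order and does not raise the degree. So it is nilpotent on operators of bounded degree.

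We use the standard properties of the metaplectic group [F, Ch. 4]. It contains the propagators of real quadratic Hamiltonians and acts smoothly on $\mathcal S$. Conjugation by one of its elements transforms $(y,D)$ by the associated symplectic matrix.

## 3. Outer solutions

Fix $\nu$ and drop it from the notation. We work on a compact interval $I$, with $0$ in its interior, on which $q_\nu$ meets $\Upsilon$ only at $t=0$.

Let $\mathcal B$ be the algebra of finite sums $\sum c_{\beta\gamma}(t)\,y^\beta(t\partial_y)^\gamma$ with $c_{\beta\gamma}\in C^\infty(I)$. It is stable under $t\partial_t$, $\operatorname{ad}_g$ and $[t\Delta,\cdot\,]$. The $t^n$ Taylor coefficient of an element of $\mathcal B$ has order $\le n$.

### 3.1 Decoupling

Let $Y^\perp$ be the parallel unit eigenvector of $\hat A$ with $Y^\perp(0)=e_{-\nu}$. For $U=Yu+Y^\perp u^\perp$, the equation $\mathcal LU=0$ reads
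$$\begin{aligned}i\dot u&=(-\tfrac12\Delta+K_{11})u+(h^{-1}\bar\zeta_t+K_{12})u^\perp,\\ i\dot u^\perp&=(h^{-1}\zeta_t+K_{21})u+\big(-\tfrac12\Delta-2\nu(h^{-2}t\rho+h^{-1}\xi_t)+K_{22}\big)u^\perp .\end{aligned}$$
Here $\xi_t=\frac12\operatorname{tr}(\hat A\,y\cdot\nabla A(q))$ and $\zeta_t=\langle Y^\perp,y\cdot\nabla A(q)Y\rangle$, the inner product being linear on the right. Thus $\xi_0=\xi$ and $|\zeta_0|=|\zeta|$.

The matrix $K$ has Taylor series $\sum_l h^lK^{(l)}$, where $K^{(l)}$ is the matrix of $(y\cdot\nabla)^{l+2}V(q)/(l+2)!$. For $l=0$ one adds the off-diagonal *connection terms* $-i\langle Y,\dot Y^\perp\rangle$ and $-i\langle Y^\perp,\dot Y\rangle$. All coefficients are smooth on $I$.

The system holds if $u^\perp=Xu$ and $i\dot u=\mathcal Eu$, where
$$\mathcal E=-\tfrac12\Delta+K_{11}+(h^{-1}\bar\zeta_t+K_{12})X\tag{7}$$
and $X$ solves the Riccati equation
$$\begin{aligned}2\nu t\rho X={}&h\big(\zeta_t-2\nu\xi_tX-X\bar\zeta_tX\big)\\&+h^2\big(K_{21}+K_{22}X-XK_{11}-XK_{12}X-\tfrac12[\Delta,X]-i\dot X\big).\end{aligned}\tag{8}$$

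Put $\kappa=h/t$, so that $h=t\kappa$ and $t\partial_t\kappa^j=-j\kappa^j$. After division by $t$, the factors $h$ and $h^2$ in (8) become $\kappa$ and $t\kappa^2$. So (8) determines recursively a formal series $X=\sum_{j\ge1}\kappa^jX_j$, with $X_j\in\mathcal B$ of degree $\le j$. The first terms are
$$X_1=\frac{\nu\zeta_t}{2\rho},\qquad X_2=-\frac{\nu\xi_t\zeta_t}{2\rho^2}+\frac{\nu tK_{21}^{(0)}}{2\rho}.$$
Therefore $t\mathcal E=\sum_{j\ge0}\kappa^jE_j$. For $j\ge1$, $E_j$ belongs to $\mathcal B$ and has degree $\le j+2$. Also
$$E_0=t\big(-\tfrac12\Delta+K^{(0)}_{11}\big)+\frac{\nu|\zeta_t|^2}{2\rho},\qquad E_1=t^2K^{(1)}_{11}+\bar\zeta_tX_2+tK_{12}^{(0)}X_1 .$$

If we delete $\Delta$, $\dot X$ and the connection terms, (7) and (8) become the perturbation equations for the eigenvalue $\mu_\nu(t,q+hy)$ of $V(q+hy)$. Comparing with the last display gives
$$E_0=tQ_\nu,\qquad E_1=\tfrac{t^2}6\,d^3\mu_\nu(t,q)[y]^3+(\text{a term linear in }y),\qquad E_1|_{t=0}=-\nu\,\xi g/r.\tag{9}$$
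In particular $Q_\nu=\nu g/t+Q^0(t)$, where $Q^0$ is a real quadratic Hamiltonian that is smooth on $I$.

### 3.2 Normal form

**Lemma 5.** *There is a smooth metaplectic family $M(t)$, $t\in I$, with $M(0)=1$, such that $\mathcal U_\nu(t)=M(t)|t|^{-i\nu g}$. Conjugation by $M$ preserves $\mathcal B$ and degrees. The $t^n$ Taylor coefficient of $M$ at $0$ lies in $\mathcal W$ and has degree $\le2n$.*

*Proof.* Solve in the metaplectic group
$$i\partial_\theta Z=\theta^{i\nu g}\,tQ^0(\theta t)\,\theta^{-i\nu g}Z,\qquad Z(1,t)=1,\qquad 0<\theta\le1.$$
The generator is quadratic. Its coefficients and all their $t$-derivatives are $O(1+\ln^2\theta)$, which is integrable. Hence $Z(0,t)$ exists and is smooth in $t$, and $Z(0,0)=1$.

If $u$ solves (2), differentiation in $\theta$ shows that $Z(\theta,t)u(t)=\theta^{i\nu g}u(\theta t)$. Letting $\theta\to0$, we see that $f=\lim_{t'\to0}|t'|^{i\nu g}u(t')$ exists and that $Z(0,t)u(t)=|t|^{-i\nu g}f$. Take $M=Z(0,\cdot)^{-1}$.

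Both $M^{-1}yM-y$ and $M^{-1}t\partial_yM$ are $t$ times a linear form in $(y,\partial_y)$ with smooth coefficients. So conjugation preserves $\mathcal B$. Finally, $\dot MM^{-1}$ is a smooth quadratic operator, which gives the last assertion. ∎

**Lemma 6.** *There are formal series $\mathsf N=1+\sum_{j\ge1}\kappa^jN_j$ and $G=g+\sum_{j\ge1}h^jG_j$ such that $u=M\mathsf N\,|t|^{-i\nu G}f$ formally solves $i\dot u=\mathcal Eu$. Here $N_j\in\mathcal B$ and $G_j\in\mathcal W$ have degree $\le3j$. The operator $G_j$ is independent of $t$ and has order $\le j$.*

*Proof.* Put $\tilde E_j=M^{-1}E_jM$. Since $it\dot M=E_0M-\nu Mg$, we need
$$it\partial_t\mathsf N+\nu\mathsf NG=\Big(\nu g+\sum_{j\ge1}\kappa^j\tilde E_j\Big)\mathsf N .$$
At order $\kappa^j$ this reads
$$\big(i(t\partial_t-j)-\nu\operatorname{ad}_g\big)N_j+\nu t^jG_j=R,\qquad R=\sum_{l=1}^j\tilde E_lN_{j-l}-\nu\sum_{l=1}^{j-1}N_{j-l}\,t^lG_l .$$
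By induction $R\in\mathcal B$ has degree $\le3j$. Write $R=\sum_{n\le j}t^nR_n+R'$ with $R'=O(t^{j+1})$. Set $G_j=\nu R_j$ and
$$N_j=\sum_{n<j}t^n\big(i(n-j)-\nu\operatorname{ad}_g\big)^{-1}R_n-i\int_0^1\theta^{-j-1}\,\theta^{i\nu g}R'(\theta t)\,\theta^{-i\nu g}\,d\theta .$$
The inverses exist because $\operatorname{ad}_g$ is nilpotent. For the same reason, conjugation by $\theta^{i\nu g}$ produces only powers of $\ln\theta$. So the integral converges and belongs to $\mathcal B$. Applying the operator on the left of the equation to the integral term gives
$$\int_0^1\partial_\theta\big[\theta^{-j}\theta^{i\nu g}R'(\theta t)\theta^{-i\nu g}\big]d\theta=R'(t).\qquad∎$$

Exponentials of $G$ are defined, for $\ell\in\mathbb C$, by the Dyson series
$$e^{i\ell G}=e^{i\ell g}\sum_jh^j\Theta_j(\ell),\qquad\Theta_0=1,\qquad\Theta_j(\ell)=i\sum_{l=1}^j\int_0^\ell e^{-i\ell'g}G_le^{i\ell'g}\,\Theta_{j-l}(\ell')\,d\ell'.$$
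They satisfy the group law. Give a term $\ell^nc(y)\partial^\gamma$ the *weight* $n+|\gamma|$. Conjugation by $e^{i\ell g}$ does not raise weights. By induction,
$$\Theta_j\in\mathcal W[\ell]\ \text{ has order}\le j,\ \text{ weight}\le2j,\ \text{ and degree}\le3j.\tag{10}$$

We have obtained a formal solution of $\mathcal L_\nu\mathsf U_\nu=0$:
$$\mathsf U_\nu=(Y+Y^\perp X)\,M\,\mathsf N\,|t|^{-i\nu G_\nu}=\mathcal U_\nu(t)\sum_jh^jB_{\nu,j}(t),\qquad B_{\nu,0}=Y_\nu.\tag{11}$$
Each $B_{\nu,j}(t)\in\mathcal W^2$ has degree $\le3j$, with coefficients in $t^{-j}C^\infty(I)[\ln|t|]$.

## 4. The inner problem

Let $T_0$ be the frame of the trajectory $q_0$ of $v$ with data $(q^\flat,p^\flat)$ at $t=0$, and take $S_0(0)=0$. Put $t=hs$. Then $h\mathcal L_0=i\partial_s-\mathcal H$, where
$$\mathcal H=-\tfrac h2\Delta+h^{-1}\mathcal V(hs,hy),\qquad\mathcal V(t,x)=V(q_0+x)-v(q_0)-x\cdot\nabla v(q_0).$$
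Taylor expansion gives $\mathcal H\sim\sum h^jH_j$ with
$$H_0=\begin{pmatrix}rs+\xi&\bar\zeta\\ \zeta&-rs-\xi\end{pmatrix}.$$
Each $H_j$ is a polynomial of degree $j+1$ in $(s,y)$, plus $-\frac12\Delta$ when $j=1$.

Let $\mathcal A^a$ be the class of matrix differential operators $\sum_\gamma c_\gamma(s,y)\partial_y^\gamma$ such that
$$|\partial_y^\beta c_\gamma|\le C_\beta\langle s\rangle^{a-|\gamma|+|\beta|}\langle y\rangle^{m_\beta}\quad\text{for all }\beta .$$
Then $\mathcal A^a\mathcal A^{a'}\subset\mathcal A^{a+a'}$ and $H_j\in\mathcal A^{j+1}$. For bounded $hs$, the operator $h^{-n-1}(\mathcal H-\sum_{j\le n}h^jH_j)$ lies in $\mathcal A^{n+2}$, uniformly in $h$.

Let $\mathsf W=\sum h^j\mathsf W_j(s)$ be the formal solution of
$$i\partial_s\mathsf W=\Big(\sum h^jH_j\Big)\mathsf W\tag{12}$$
with $\mathsf W(0)=1$. Since $H_0$ is Hermitian and affine in $y$, the matrix $\mathsf W_0$ is unitary and $\mathsf W_0^{\pm1}\in\mathcal A^0$. Duhamel's formula reads
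$$\mathsf W_j=-i\mathsf W_0\int_0^s\mathsf W_0^{-1}\sum_{l\ge1}H_l\mathsf W_{j-l}\,ds'.$$
By induction the integrand lies in $\mathcal A^{3j-1}$ and has order $\le2j\le3j-1$. Hence
$$\mathsf W_j\in\mathcal A^{3j},\qquad\operatorname{order}\mathsf W_j\le2j.\tag{13}$$
The same holds for the coefficients of the formal inverse $\mathsf W^{-1}$.

### 4.1 The outer solutions in the inner frame

From the definition of the frames,
$$T_0^{-1}T_\nu U(y)=\exp\Big(\tfrac i{h^2}\big[S_\nu-S_0+\dot q_\nu\cdot(q_0-q_\nu)\big]+\tfrac ih(\dot q_\nu-\dot q_0)\cdot y\Big)\,U\Big(y+\tfrac{q_0-q_\nu}h\Big).$$
We have $q_\nu-q_0=-\frac\nu2t^2\nabla\xi+O(t^3)$ and $p^\flat\cdot\nabla\xi=r$. It follows that $S_\nu-S_0=-\nu rt^2+O(t^3)$. Hence, with $\phi=\frac r2s^2+s\,\xi(y)$,
$$T_0^{-1}T_\nu=e^{-i\nu\phi}C_\nu,\qquad C_\nu U(y)=e^{ihs^3\chi_1(t)+ihs^2\chi_2(t)\cdot y}\,U\big(y+hs^2\chi_3(t)\big),\tag{14}$$
where $\chi_1,\chi_2,\chi_3$ are real and smooth.

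Expand $C_\nu(Y+Y^\perp X)M\mathsf N$ by Taylor's formula in $t$, $hs^2$ and $hs^3$. Then substitute $t=(hs^3)s^{-2}$ and $\kappa=s^{-1}$. The result is a formal series
$$P_\nu=\sum_{j,l\ge0}(hs^3)^js^{-l}P_{\nu,jl},\qquad P_{\nu,00}=e_\nu,\qquad P_{\nu,jl}\in\mathcal W^2\ \text{of order}\le2j .$$
The bound on the order follows from Lemma 5 and the definition of $\mathcal B$. Because all the data are smooth across $t=0$, *the series $P_\nu$ is the same for $s<0$ and for $s>0$.*

Let $\mathsf Z=\sum h^j\mathsf Z_j$ be the matrix with columns $e^{-i\nu\phi}P_\nu\,|s|^{-i\nu G_\nu}$, for $\nu=+,-$. It is a formal solution of (12), for the following two reasons.

First, $t\kappa^2\mathcal L_\nu$ is a power series in $\kappa$ whose coefficients are smooth in $t$ and involve $\partial_t$ only through $t\partial_t=s\partial_s$. So the identity $\mathcal L_\nu\mathsf U_\nu=0$ survives Taylor expansion in $t$.

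Second, (4) and (14) give $\mathcal L_0e^{-i\nu\phi}C_\nu=e^{-i\nu\phi}C_\nu\mathcal L_\nu$. This exact identity can be expanded in $h$ at fixed $s$.

### 4.2 Connection operators

Call a function of $y$ *tempered* if each of its derivatives is polynomially bounded. Let $\mathsf Z^p$ be obtained from $\mathsf Z$ by keeping only the terms $l\le p$ in $P_\nu$. The labels "in" and "out" refer to $s\le-1$ and $s\ge1$.

**Lemma 7.** *For $\bullet\in\{{\rm in},{\rm out}\}$ there is a series $\Omega^\bullet=\sum h^j\Omega_j^\bullet$, independent of $s$, with the following properties.*

1. *$\Omega_j^\bullet$ is a matrix differential operator of order $\le2j$ with tempered coefficients, and $\Omega_0^\bullet(y)$ is unitary.*
2. *Fix $j$, $k$ and $a$. For $p$ large, the coefficients of $(\mathsf W\Omega^\bullet)_j-\mathsf Z^p_j$ and their $y$-derivatives of order $\le k$ are $O(|s|^{-a}\langle y\rangle^m)$ on the corresponding half-line, for some $m$.*

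*Proof.* Put $R^p=(i\partial_s-\sum h^jH_j)\mathsf Z^p$. Each coefficient $R^p_j$ is a finite sum. It equals minus the contribution of the omitted terms, because $\mathsf Z$ is a formal solution. So $R_j^p\in\mathcal A^{a_j-p}$ on $|s|\ge1$, with $a_j$ independent of $p$.

By (13), the $h^j$ coefficient of
$$\partial_s(\mathsf W^{-1}\mathsf Z^p)=-i\mathsf W^{-1}R^p$$
lies in $\mathcal A^{a'_j-p}$, with $a_j'$ independent of $p$. The same holds for $\mathsf W^{-1}(\mathsf Z^{p'}-\mathsf Z^p)$ when $p'>p$.

Hence, for large $p$, the coefficients of $(\mathsf W^{-1}\mathsf Z^p)_j$ converge at each end of the real line, to limits independent of $p$. These limits define $\Omega_j^\bullet$. By increasing $p$, any given number of $y$-derivatives converge at any given polynomial rate in $|s|$, with polynomial bounds in $y$. So the limits are tempered.

Multiplying back by $\mathsf W$ loses a number of derivatives and a power of $|s|$ that do not depend on $p$. This proves property 2. Finally,
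$$\mathsf Z_0^p=(1+O(1/s))\,e^{-i\sigma_3(\phi+g\ln|s|)}$$
for fixed $y$, so $\Omega_0^\bullet$ is unitary. ∎

## 5. The scattering operator

Define
$$\mathsf S=(\Omega^{\rm out})^{-1}\Omega^{\rm in}=\sum h^j\mathsf S_j,\qquad\mathbf G=\operatorname{diag}(G_+,-G_-).$$
Each $\mathsf S_j$ has order $\le2j$ and tempered coefficients.

**Proposition 8 (Landau–Zener formula to all orders).** *As formal series, $\mathsf S_{++}=e^{-\pi G_+}$.*

The proof is the classical Stokes-matrix argument, applied to jets in $(h,y)$. It uses the main asymptotic existence theorem [PS, §7.2]:

> If a formal Laurent series in $1/s$ solves a linear differential system that is meromorphic at $\infty$, then every direction lies in an open sector on which this series is the asymptotic expansion of a holomorphic solution.

*Proof.* Fix $y_0$ and $n$. Let $\mathcal J$ be the finite-dimensional quotient of $\mathbb C[[h,y-y_0]]$ by the monomials $h^j(y-y_0)^\beta$ with $2j+|\beta|>n$. Any series $\sum h^jR_j$ of differential operators with $\operatorname{order}R_j\le2j$ acts on $\mathcal J$. It is determined by these actions as $y_0$ and $n$ vary. So it suffices to prove the identity on $\mathcal J$.

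On $\mathcal J^2$, equation (12) is a linear system $iw'=H(s)w$ with polynomial coefficients. Put $\phi_0(s)=\phi(s,y_0)$. Since $e^{\pm i(\phi-\phi_0)}$ acts as a polynomial in $s$, the formal solution $\mathsf Z$ acts as
$$\hat F(s)\,|s|^{-i\mathbf G}e^{-i\phi_0\sigma_3}.$$
Here $\hat F$ is a formal Laurent series in $1/s$, the same at both ends of the real line, and
$$i\hat F'=H\hat F-\hat F(\mathbf G/s+\phi_0'\sigma_3).$$
Order the monomials first by their power of $h$ and then by their degree in $y-y_0$. Then $\hat F$ is block triangular with diagonal blocks $1+O(1/s)$, so it is invertible.

Cover $0\le\arg s\le\pi$ by a finite chain of sectors carrying solutions $F_0,\dots,F_m$ asymptotic to $\hat F$. The first sector contains the direction $0$ and the last contains $\pi$. Consecutive sectors share directions $\theta_1<\dots<\theta_m$, which we choose in $(0,\pi)\setminus\{\pi/2\}$.

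The matrices $Z_j=F_j\,s^{-i\mathbf G}e^{-i\phi_0\sigma_3}$ are fundamental solutions. So $Z_j=Z_{j-1}\mathsf C_j$ with $\mathsf C_j$ constant. On the ray $\theta_j$,
$$s^{-i\mathbf G}e^{-i\phi_0\sigma_3}(\mathsf C_j-1)e^{i\phi_0\sigma_3}s^{i\mathbf G}=F_{j-1}^{-1}F_j-1=O(|s|^{-\infty}).$$
The factors $s^{\pm i\mathbf G}$ are polynomially bounded, and $|e^{-2i\phi_0}|=\exp(r|s|^2\sin2\theta_j+O(|s|))$. Hence, in the splitting $\mathcal Je_+\oplus\mathcal Je_-$, the diagonal blocks of $\mathsf C_j$ are the identity. Moreover $\mathsf C_j$ is lower triangular if $\theta_j<\pi/2$ and upper triangular if $\theta_j>\pi/2$.

Thus $Z_0^{-1}Z_m=\mathsf C_1\cdots\mathsf C_m$ is a lower unitriangular matrix times an upper unitriangular one. Its $(+,+)$ block is therefore the identity.

On the real axis, $Z_0^{-1}$ and $Z_m^{-1}$ are polynomially bounded at their respective ends. So a solution is determined by its asymptotic expansion there. Since $s=e^{i\pi}|s|$ on the negative axis, Lemma 7 gives $\mathsf W\Omega^{\rm out}=Z_0$ and $\mathsf W\Omega^{\rm in}=Z_me^{-\pi\mathbf G}$. Hence $\mathsf S=Z_0^{-1}Z_me^{-\pi\mathbf G}$, and the claim follows. ∎

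**Lemma 9.** $(\mathsf S_0)_{-+}=b$.

*Proof.* Weber's functions satisfy the following [WW, §§16.5–16.61]:

- $\mathrm D_a'+\frac z2\mathrm D_a=a\mathrm D_{a-1}$ and $\mathrm D_a'-\frac z2\mathrm D_a=-\mathrm D_{a+1}$.
- $\mathrm D_a(z)\sim z^ae^{-z^2/4}$ for $|\arg z|<\frac{3\pi}4$.
- $\mathrm D_a(z)\sim z^ae^{-z^2/4}-\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{-i\pi a}z^{-a-1}e^{z^2/4}$ for $-\frac{5\pi}4<\arg z<-\frac\pi4$.

Put $\omega=-\sqrt{2r}\,e^{i\pi/4}$ and $z=\omega(s+\xi/r)$. By the recurrences,
$$w=\Big(\mathrm D_{-ig}(z),\ \tfrac{\omega\zeta}{2r}\,\mathrm D_{-ig-1}(z)\Big)$$
solves $iw'=H_0w$.

As $s\to-\infty$ we have $\arg z=\pi/4$. The second component tends to $0$, and the first is
$$(2r)^{-ig/2}e^{\pi g/4}e^{-i\xi^2/(2r)}\;e^{-i(\phi+g\ln|s|)}+o(1).$$
As $s\to+\infty$ we have $\arg z=-3\pi/4$, and the second component is
$$\frac{\omega\zeta}{2r}\,\frac{\sqrt{2\pi}}{\Gamma(1+ig)}\,(2r)^{ig/2}e^{-\pi g/4}e^{i\xi^2/(2r)}\;e^{i(\phi+g\ln s)}+o(1).$$
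The ratio of the second amplitude to the first is $b$. ∎

## 6. Matching

Let $f^{\rm in}=\sum h^jf_j$, where each $f_j\in\mathcal S$ depends linearly and continuously on a Schwartz function $\Phi$. For a real parameter $L$, put
$$\mathbf f^{\rm in}=(f^{\rm in},0),\qquad\mathbf f^{\rm out}=(f_+^{\rm out},f_-^{\rm out})=e^{iL\mathbf G}\,\mathsf S\,e^{-iL\mathbf G}\,\mathbf f^{\rm in}.$$
Then
$$\Omega^{\rm in}e^{-iL\mathbf G}\mathbf f^{\rm in}=\Omega^{\rm out}e^{-iL\mathbf G}\mathbf f^{\rm out}.\tag{15}$$
By Proposition 8, $\mathsf S_{++}$ commutes with $e^{iLG_+}$. In the other component we move the factors $e^{-iLg}$ to the left and use the weight bound (10) and Lemma 9. This gives
$$f_+^{\rm out}=e^{-\pi G_+}f^{\rm in},\qquad f^{\rm out}_-=e^{-2iLg}\sum_jh^j\sum_{l\le2j}L^lf_{jl},\qquad f_{00}=bf_0,\tag{16}$$
with $f_{jl}\in\mathcal S$ independent of $L$. The coefficients of $f_+^{\rm out}$ are Schwartz functions because $g\ge0$.

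Let $[\,\cdot\,]_n$ mean: truncate the formal series after $h^n$, and then set $L=\ln h$. Define
$$\psi_n(t)=\begin{cases}T_+[\mathsf U_+f^{\rm in}]_n,&t_0\le t\le-h^{3/4},\\ T_0[\mathsf W(s)\,\Omega^{\rm in}e^{-iL\mathbf G}\mathbf f^{\rm in}]_n\big|_{s=t/h},&|t|<h^{3/4},\\ \sum_\nu T_\nu[\mathsf U_\nu f_\nu^{\rm out}]_n,&h^{3/4}\le t\le t_1.\end{cases}$$
We may assume $h$ is small enough for these intervals to be nonempty. Write $\tilde O(\eta)$ for a quantity bounded by $C\eta|\ln h|^m\|\Phi\|_m$ in each norm of the family under consideration. The constants $C$ and $m$ may depend on the norm and on $n$.

**Proposition 10.** *Assume (H1) and (H2). The solution of (1) with data $\psi_n(t_0)$ equals $\psi_n(t)+\tilde O(h^{n/4-2})$ in every $\Sigma^k_\varepsilon$, uniformly on $[t_0,t_1]$.*

*Proof.* By (5) and (6), it suffices to bound the residuals and the two jumps. Put $\Lambda=h^{-1/4}$.

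*Outer residual.* Let $U_j$ be the coefficients of one of the outer series. By (11) and (16), $U_j=\tilde O(|t|^{-j})$ and $\partial_tU_j=\tilde O(|t|^{-j-1})$ in the norms $\|\cdot\|_k$. By (H1), the Taylor remainders of $V(q+hy)$ have their natural size in $h$ as operators on $\mathcal S$. In $\mathcal L_\nu\sum_{j\le n}h^jU_j$, all powers up to $h^{n-2}$ cancel. What remains is
$$\tilde O(h^{n-1}|t|^{-n-1})=\tilde O(h^{(n-7)/4}).$$

*Inner residual.* Use the norms $\|\cdot\|_{k,\Lambda}$, with $|s|\le\Lambda$. By (13), the $j$th coefficient of the inner series is $\tilde O(\Lambda^{3j})$. Applying $i\partial_s-\mathcal H$ to the truncated series leaves
$$\sum_{j\le n}\tilde O\big(h^{n-j+1}\Lambda^{n-j+2}\,h^j\Lambda^{3j}\big)=\tilde O(h^{n+1}\Lambda^{3n+2}).$$
Since $\mathcal L_0\,dt=(i\partial_s-\mathcal H)\,ds$, the contribution to (6) is $\tilde O((h\Lambda^3)^{n+1})=\tilde O(h^{(n+1)/4})$.

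*Jumps.* At $|s|=\Lambda$ we have $|hs^3|=|s|^{-1}=h^{1/4}$. Since $h=(hs^3)s^{-3}$, the formal series $\mathsf Ze^{-iL\mathbf G}\mathbf f^\bullet$ is a sum of terms
$$e^{-i\nu\phi}(hs^3)^js^{-l}F_{\nu jl},\qquad j,l\ge0.$$
Each $F_{\nu jl}$ depends on $\ln|s|$ and $L$, and is $\tilde O(1)$. Let $Z^{(n)}$ be the finite sum of the terms with $j+l\le n$.

We claim that both one-sided values of $T_0^{-1}\psi_n$ equal $Z^{(n)}+\tilde O(h^{(n+1)/4})$ in the norms $\|\cdot\|_{k,\Lambda}$. Multiplication by $e^{\pm i\phi}$ is uniformly bounded in these norms.

For the inner value, apply Lemma 7 with $p$ large, using (15) when $s=\Lambda$. The discarded powers $h^j$ with $j>n$ contribute nothing to $Z^{(n)}$. The finitely many retained terms with $j+l>n$ are $\tilde O(h^{(n+1)/4})$.

By (14), the outer value is a sum over $\nu$ of $e^{-i\nu\phi}C_\nu\sum_{j\le n}h^jU_j$. Here $h^jU_j$ is $s^{-j}$ times a finite sum of terms
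$$(\text{operator smooth in }t)\cdot(\ln|t|)^{l}\,|t|^{-i\nu g}\,(\text{coefficient of }\mathbf f^\bullet).$$
Apply Taylor's formula with remainder in $\mathcal S$ to these smooth operators and to $C_\nu$. The expansion parameters $t$, $hs^2$ and $hs^3$ are all $O(h^{1/4})$. Since $|t|^{-i\nu G_\nu}=|s|^{-i\nu G_\nu}e^{-i\nu LG_\nu}$, this is the computation that defined $\mathsf Z$. The discarded terms $j>n$ carry the factor $s^{-j}$, so they contribute nothing to $Z^{(n)}$. This proves the claim, and both jumps are $\tilde O(h^{(n+1)/4})$. ∎

**Uniformity.** For fixed $V$, the estimates above use only upper bounds for $|q^\flat|$, $|p^\flat|$, $|t_0|$ and $t_1$, and positive lower bounds for $\rho_\pm$, $|t_0|$ and $t_1$. They are uniform over crossing data that obey such bounds.

## 7. Trajectories that miss the crossing

**Lemma 11.** *Let $q$ be a trajectory of either level on $[t_0,t_1]$, in a fixed bounded subset of phase space. Let $Y$ be a parallel unit eigenvector for that level. Suppose that*
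$$|A(q(t))|\ge c\varrho(t),\qquad\varrho=|t-\tilde t|+\alpha,\qquad \tilde t\in[t_0,t_1],\quad0<\alpha\le1.$$
*Then $\mathcal L\mathsf U=0$ has a formal solution $\mathsf U=\sum h^j\mathsf U_j(t)$ with $\mathsf U_0(t_0)=Y(t_0)$ and*
$$\|\mathsf U_jf\|_k+\alpha\|\partial_t\mathsf U_jf\|_k\le C\alpha^{-j}\langle\ln\alpha\rangle^m\|f\|_m .$$
*Its truncation after $h^n$ has residual $O(h^{n-1}\alpha^{-n-1}\langle\ln\alpha\rangle^m\|f\|_m)$.*

*Proof.* Let $\mathrm{Sym}^a$ be the class of functions of $t$ whose $j$th derivative is $O(\varrho^{a-j})$ for all $j$. Newton's equation and induction on the number of derivatives give $\dot q\in\mathrm{Sym}^0$, $\hat A=A(q)/|A(q)|\in\mathrm{Sym}^0$ and $|A(q)|^{-1}\in\mathrm{Sym}^{-1}$. Parallel eigenvectors solve $\dot Y=\frac12(\partial_t\hat A)\hat AY$, so they lie in $\mathrm{Sym}^0$.

Use (7) and (8) with $t\rho$ replaced by $|A(q)|$, taking $\nu=+$ for the upper level and $\nu=-$ for the lower. The coefficients of $\xi_t$ and $\zeta_t$ lie in $\mathrm{Sym}^0$, and those of $K^{(l)}$ lie in $\mathrm{Sym}^{-1}$. By induction, the $h^j$ terms of $X$ and $\mathcal E$ belong to $\mathcal W$, with coefficients in $\mathrm{Sym}^{-j}$ and $\mathrm{Sym}^{-j-1}$ respectively.

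The leading term $\mathcal E_0$ is $-\frac12\Delta$ plus a real quadratic potential. Its classical equation has the form $\ddot x=O(\varrho^{-1})x$. Take bounded data at $t_0$.

- For $t\le\tilde t$ we have $|x(t)|\le C+C\int_{t_0}^t\frac{t-t'}{\varrho(t')}|x(t')|\,dt'$, and $t-t'\le\varrho(t')$. So $x=O(1)$ and $\dot x=O(\langle\ln\alpha\rangle)$.
- For $t\ge\tilde t$ we have $|\ddot x|\le C/\varrho+C\sup_{[\tilde t,t]}|\dot x|$. So $x$ and $\dot x$ are $O(\langle\ln\alpha\rangle)$.

Hence the propagator of $\mathcal E_0$ from time $t_0$, and its inverse, are $O(\langle\ln\alpha\rangle^k)$ in $\|\cdot\|_k$.

Solve $i\dot u=\mathcal Eu$, $u(t_0)=f$, order by order with Duhamel's formula. Since $\int\varrho^{-j-1}dt\le C\alpha^{-j}$ for $j\ge1$, the series $\mathsf Uf=(Y+Y^\perp X)u$ obeys the stated bounds. The residual is estimated as the outer residual in Proposition 10, with $\alpha$ in place of $|t|$. ∎

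## 8. Proofs of the theorems

We use the following consequence of (5). For $t\in[\tau,t_1]$,
$$\|T_-\,\mathcal U_-\,\varepsilon^{-ig}F\|_{\Sigma^k_\varepsilon}\le C\sum_{m\le k}(h|\ln h|)^m\|F\|_k\le C\|F\|_k.\tag{17}$$

### Proof of Theorem 2

Let $\mathsf U_*$ be given by Lemma 11 for $q_*$, with $\alpha=1$. The formal map
$$(f^{\rm in},f^*)\mapsto\mathsf U_+(t_0)f^{\rm in}+\mathsf U_*(t_0)f^*$$
has a leading term that is an isomorphism of $\mathcal S^2$, because the two eigenvectors at $t_0$ are orthonormal. So the map is formally invertible. Let $(f^{\rm in},f^*)$ be the preimage of $\Phi$.

The function $\psi_n+T_*[\mathsf U_*f^*]_n$ has exactly the data $\psi(t_0)$. Choose $n$ with $n/4-2>N$. By Proposition 10, Lemma 11 and (6), this function differs from $\psi$ by $O(h^N\|\Phi\|_m)$.

Now let $t\in[\tau,t_1]$. By (16), the coefficients of $\mathsf U_+f_+^{\rm out}$ do not depend on $L$. Neither do those of $\mathsf U_*f^*$. The $h^j$ coefficient of $\mathsf U_-f_-^{\rm out}$ is
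$$\mathcal U_-\sum_{j'\le j}B_{-,j-j'}\;e^{-2iLg}\sum_{l\le2j'}L^lf_{j'l}.$$
The operator $B_{-,j-j'}$ has order $\le3(j-j')$, and $2L=\ln\varepsilon$. So this coefficient is $\mathcal U_-\varepsilon^{-ig}$ applied to a polynomial in $\ln\varepsilon$ of degree $\le3j$ with Schwartz coefficients. By (17), the terms with $N\le j\le n$ are $O((h|\ln h|^3)^N\|\Phi\|_m)$. ∎

### Proof of Theorem 1

Take $f^{\rm in}=f$. Then $\psi(t_0)-\psi_n(t_0)=O(h)$. For large $n$, Proposition 10 and (6) give $\psi=\psi_n+O(h)$ on $[t_0,t_1]$. This proves the claim on $[t_0,-\tau]$.

On $[\tau,t_1]$, the $h^0$ term of $\psi_n$ is $\psi_{\rm app}$, by (16). Counting logarithms as in the previous proof gives
$$\psi-\psi_{\rm app}=h\,T_-\,\mathcal U_-\,B_{-,1}\big(\varepsilon^{-ig}bf\big)+O(h\ln^2h).\tag{18}$$
Only the third-order part of $B_{-,1}$ can produce three logarithms. Since $X_1$ has degree one, (11) gives $B_{-,1}=Y_-\Xi$ modulo operators of order $\le1$, where
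$$\Xi=t^{-1}|t|^{-ig}N_1|t|^{ig}+\Theta_1(\ln|t|).$$
As $N_1\in\mathcal B$ and $\Theta_1$ has order $\le1$, the third-order part of $\Xi$ tends to $0$ as $t\to0$. The $h^1$ term of $i\dot u=\mathcal Eu$ gives
$$i\dot\Xi=t^{-2}\,\mathcal U_-^{-1}E_1\,\mathcal U_-.\tag{19}$$

The operator $\mathcal U_-^{-1}y\,\mathcal U_-$ is linear in $(y,D)$. It solves the Jacobi equation, and its time derivative is $\mathcal U_-^{-1}D\,\mathcal U_-$. Conjugation by $|t|^{ig}$ does not change the coefficients of $D$. So by Lemma 5, the coefficient of $D$ in $\mathcal U_-^{-1}y\,\mathcal U_-$ is smooth, with value $0$ and derivative $I$ at $t=0$. Such a solution is unique by Gronwall's lemma, because $\nabla^2\lambda_{\rm lo}(q_-)=O(1/t)$. It is therefore $J(t)$.

By (9) and (19), the third-order part of $\Xi(t)$ is
$$-\frac i6\int_0^td^3\lambda_{\rm lo}(q_-(t'))[J(t')D]^3\,dt'.$$
Since $D\,\varepsilon^{-ig}=\varepsilon^{-ig}(D+|\ln\varepsilon|\nabla g)$, equations (17) and (18) give the stated formula.

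The limit follows because $T_-$ and $\mathcal U_-$ are unitary. If $c_t\not\equiv0$, then $\zeta\not\equiv0$, and $c_tb$ vanishes only on a null set. So the limit is positive when $\varphi\ne0$.

Finally, (9) gives $\frac16d^3\lambda_{\rm lo}(q_-(t))[y]^3=\xi(y)g(y)/(rt^2)+O(1/t)$, and $J(t)=tI+O(t^2)$. So the integral defining $c_t$ converges and has the stated expansion. ∎

### Proof of Theorem 3

We first compare trajectories. Let $q$ be the lower-level trajectory through $(q^\flat,p^\flat)$. Suppose the data of $\tilde q$ at $t=0$ differ from those of $q$ by at most $\eta\le1/2$. Put $z=\tilde q-q$, and let $z_1(t)$ be the supremum of $|\dot z|$ between $0$ and $t$.

We have $|A(q(t))|\ge c|t|$ and $|z|\le\eta+|t|z_1$. Also $\big|A'/|A'|-A/|A|\big|\le2|A'-A|/|A|$ for nonzero matrices $A,A'$. Therefore
$$|\ddot z|\le C|z|+C\min(1,|z|/|t|)\le C\min(1,\eta/|t|)+Cz_1 .$$
Gronwall's lemma gives
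$$\|\tilde q-q\|_{C^1}\le C\eta|\ln\eta|.\tag{20}$$
The same argument applies on the upper level for $t\ge0$. It follows that (H2) and (H3) hold uniformly for crossing data and crossing times near the given ones.

By (20), $|A(\tilde q)|$ attains its minimum $\alpha$ at a time $\tilde t$ near $0$, and it is bounded below away from $t=0$. We shrink the neighbourhood so that $|\tilde t|<\tau/2$. Near $t=0$, the first diagonal entry of $A(\tilde q(t))$ has derivative $\ge r/2$. So $|A(\tilde q(t))|\ge\max(\alpha,\frac r2|t-\tilde t|-\alpha)$ there. Hence
$$|A(\tilde q(t))|\ge c(|t-\tilde t|+\alpha)\quad\text{on }[t_0,t_1].$$

(a) Apply Lemma 11 to $\tilde q$. Apply it also to the upper-level trajectory, whose gap is bounded below by (H3). Split $\Phi$ between the two formal solutions as in the proof of Theorem 2.

By (6), truncation after $h^n$ has error $\tilde O(h^{-2}(h/\alpha)^{n+1})$. Since $h/\alpha\le h^{2\delta}$, this is $\tilde O((h/\alpha)^N)$ once $n\ge N+1/\delta$. The terms with $N\le j\le n$ obey the same bound.

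(b) Choose $\tilde q^\flat\in\Upsilon$ with $|\tilde q^\flat-\tilde q(\tilde t)|\le C\alpha$. Consider the trajectories that cross at time $\tilde t$ with data $(\tilde q^\flat,\dot{\tilde q}(\tilde t))$. By (20), applied at this crossing point, the incoming one lies within $C\alpha|\ln\alpha|$ of $\tilde q$ in phase space at time $t_0$.

In its frame, the profile $\Phi^\varepsilon$ of $\psi(t_0)$ is a unimodular constant times a phase-space translate of $\Phi$. The translation has length at most $C\alpha|\ln\alpha|/h\le C\varepsilon^{-2\delta}$. So $\|\Phi^\varepsilon\|_m\le C\varepsilon^{-2\delta m}\|\Phi\|_m$.

Apply Theorem 2, whose constants are uniform by the remark at the end of §6, and choose $\delta$ with $2\delta m<\varsigma$. ∎
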